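\documentclass[prc,onecolumn,tightenlines,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\TV}{\operatorname{TV}}
\begin{document}

\title{Randomly incomplete spectra and the Coulomb fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The levels of a random matrix spectrum with arbitrary $\beta>0$ are recorded
independently, with a probability $f(x)$ that may depend on the energy. It is
proved that the logarithm of the probability of recording no level differs from
its Coulomb fluid value by at most $C(1+1/\beta)$ times the total variation of
$\ln(1-f)$, where $C$ is an absolute constant. The error has the optimal order.
The estimate holds for windows with any number of components and, after a
truncation, for complete spectra. It is also shown that, at every fixed gap
length, the crossover from the complete spectrum to the Poisson spectrum is
monotonic.
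\end{abstract}
\maketitle

Measured level sequences are seldom complete, and their comparison with random
matrix theory (RMT) has to allow for the levels that escaped detection. In the
simplest model each level is kept independently with probability $f$, and the
result is rescaled to unit density. Bohigas and Pato\cite{BP} observed that the
gap probability $\hat e(s,f)$ of this incomplete spectrum is the generating
function of the number of levels of the complete one in an interval of length
$s/f$. For the classical ensembles, $\beta=1,2,4$, they expressed it through
Fredholm determinants, and they found that for large $s$ the Gaussian decay gives
way to the exponential law
\begin{equation}
\ln\hat e(s,f)\sim\frac{s}{f}\ln(1-f). \label{BP}
\end{equation}

This law has since been much refined. For $\beta=2$ its power-law correction and
the constant factor are contained in Refs.~\cite{BW,BB}, and the three classical
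cases are treated in \cite{BIP}. Still for $\beta=2$, there are results for a
fixed number of intervals\cite{Charlier}, estimates uniform in the positions of
their endpoints\cite{Fahs}, and an analysis of the transition
$f\to1$\cite{BDIK}. For general $\beta$, Fisher-Hartwig asymptotics with a fixed
number of singularities were recently obtained by Chhaibi, M\'eliot, Najnudel and
Nikeghbali\cite{CMNN}. The asymptotics of $\hat e(s,f)$ at fixed $\beta$ and $f$,
with its constant, is due to Nikeghbali\cite{Nik}. For complete spectra one knows
the large gap expansion\cite{VVgap,const}, the large deviations of the number of
levels\cite{HV} and local laws\cite{BSZ}.

The asymptotic formulas above keep $\beta$ and the number of intervals fixed.
There is, however, a prescription that makes sense without these restrictions,
namely Dyson's replacement of the levels by a continuous charged
fluid\cite{Dyson62}. He applied it to the generating function of one interval in
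\cite{Dyson95}. Our purpose is to determine the largest error that this
prescription can make.

In this communication we show that, for every $\beta$, the error is controlled by
the total variation of $\ln(1-f)$ alone, Eq.~(\ref{main}). No parameter is
required to be large. For a window made of $m$ intervals this gives an explicit
extension of (\ref{BP}), Eq.~(\ref{explicit}), that is uniform in $m$, in the
endpoints, in $f$ and in $\beta$. It does not fix the constant factors known for
fixed values of these parameters. We show next that no window, however
fragmented, has a gap probability much smaller than that of an interval of the
same measure, Eq.~(\ref{rearr}). Finally we prove that $\hat e(s,f)$ is monotonic
in $f$, Eq.~(\ref{mono}).

We first fix the notation. The circular $\beta$-ensemble consists of $N\geq4$
levels on a circle of length $N$, with joint density proportional to
$\prod_{i<j}|d(x_i-x_j)|^\beta$, where $d(r)=(N/\pi)\sin(\pi r/N)$. As
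$N\to\infty$ it converges to the Sine$_\beta$ process of unit
density\cite{KS,VV}, which for $\beta=1,2,4$ is the unfolded bulk spectrum of the
Gaussian ensembles. A subscript $N$ marks quantities on the circle. We write $\TV$
for the total variation, and $C$ for absolute constants that may change from line
to line.

Let a level at $x$ be recorded with probability $f(x)$, where $f$ vanishes outside
a window $A$ of measure $|A|$. The probability of recording nothing is
\begin{equation}
\hat e[f]=\Big\langle\exp\sum_i g(x_i)\Big\rangle,\qquad
g=\ln(1-f)\in[-\infty,0].
\end{equation}
The function $\hat e(s,f)$ corresponds to a constant $f$ on an interval of length
$s/f$. Because the mean density is one,
\begin{equation}
\big|\hat e[f_1]-\hat e[f_2]\big|\leq\int|f_1-f_2|, \label{L1}
\end{equation}
and likewise on the circle. The convergence $\hat e_N[f]\to\hat e[f]$ therefore
extends from continuous to measurable $f$ of bounded support.

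The fluid is conveniently described by its potential $\gamma$, a Lipschitz
function. On the circle, with $\gamma_n=N^{-1}\int\gamma\,e^{-2\pi inx/N}dx$, we put
\begin{equation}
Q_N[\gamma]=\frac1{4\pi^2}\iint\frac{(\gamma(x)-\gamma(y))^2}{d(x-y)^2}\,dx\,dy
=\sum_n|n||\gamma_n|^2 .
\end{equation}
On the line, $\gamma$ has compact support and $Q[\gamma]$ is the same integral with
$d(r)=r$. The Coulomb fluid value of $\ln\hat e[f]$ is
\begin{equation}
W[g]=\inf_{\gamma\geq g}J[\gamma],\qquad
J[\gamma]=\int\gamma+\frac1\beta Q[\gamma], \label{W}
\end{equation}
and $W_N$, $J_N$ are defined in the same way. The equivalent form in terms of the
fluid density appears in (\ref{primal}) below.

Unless $\gamma\leq0$, replacing $\gamma$ by $\min(\gamma,0)$ strictly lowers $J$.
Only functions with $g\leq\gamma\leq0$ thus matter, and these vanish outside $A$.
For $\gamma$ supported in an arc, the identity $d(r)^{-2}=\sum_n(r+nN)^{-2}$ gives
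\begin{equation}
Q_N[\gamma]=Q[\gamma]-\frac1{2\pi^2}\sum_{n\neq0}
\iint\frac{\gamma(x)\gamma(y)}{(x-y+nN)^2}\,dx\,dy . \label{QN}
\end{equation}
It follows that $W_N[g]\to W[g]$ when $g$ is bounded and has bounded support.

We begin with an upper bound for $\hat e_N$. It rests on the following
representation\cite{KN,CMN}. Let $\alpha_0,\alpha_1,\dots$ be independent points of
the unit disc with densities proportional to $(1-|\alpha_j|^2)^{\beta(j+1)/2-1}$,
and let $\eta$ be independent and uniform on the unit circle. Define
$\Phi_0=\Phi_0^*=1$,
\[
\Phi_{j+1}=z\Phi_j-\bar\alpha_j\Phi_j^*,\qquad
\Phi_{j+1}^*=\Phi_j^*-\alpha_jz\Phi_j,\qquad B_j=z\Phi_j/\Phi_j^* .
\]
Each $B_j$ is a Blaschke product vanishing at the origin. For every $n$, the angles
$\theta_k$ defined by
\begin{equation}
\prod_{k=1}^n(1-ze^{-i\theta_k})=(1-\eta B_{n-1})\prod_{j=0}^{n-2}(1-\alpha_jB_j)
\label{KN}
\end{equation}
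form a circular $\beta$-ensemble of $n$ levels. We combine this with Jensen's
inequality, in the way the martingale property of $\ln\Phi_j^*$ is used in
\cite{CN,CMNN}.

Regard $\gamma$ as a function of $\theta=2\pi x/N$, take the imaginary part of the
logarithm of (\ref{KN}) at $z=e^{i\theta}$, and integrate against
$\gamma'(\theta)/\pi$. Since the derivative of $\arg(1-e^{i\theta})$ is
$\frac12-\pi\delta(\theta)$, we get
\begin{equation}
\sum_{k=1}^n\gamma(\theta_k)-n\gamma_0
=M_n+\frac1\pi\int\gamma'\arg(1-\eta B_{n-1})\,d\theta, \label{split}
\end{equation}
where $M_n=\pi^{-1}\sum_{j\leq n-2}\int\gamma'\arg(1-\alpha_jB_j)\,d\theta$. All
the arguments lie in $[-\pi/2,\pi/2]$, so the last term of (\ref{split}) is at most
$\frac12\TV(\gamma)$ in modulus. By rotation invariance each argument has mean zero
given the preceding coefficients. For $n\geq N$, the conditional mean of
(\ref{split}) given $\alpha_0,\dots,\alpha_{N-2}$ is therefore $M_N$.

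If $\gamma$ is a trigonometric polynomial, the left side of (\ref{split}) has
bounded second moment and converges in law, as $n\to\infty$, to a centered Gaussian
$\xi$ of variance $2Q_N[\gamma]/\beta$\cite{JM}. Jensen's inequality then gives
\begin{equation}
\langle\varphi(M_N)\rangle\leq\langle\varphi(\xi)\rangle \label{cx}
\end{equation}
for convex Lipschitz $\varphi$. This extends to Lipschitz $\gamma$ by taking
Fej\'er means, whose derivatives converge in $L^2$, and then to all convex $\varphi$
by monotone convergence. With $\varphi=\exp$ we obtain
\begin{equation}
\ln\hat e_N[f]\leq J_N[\gamma]+\tfrac12\TV(\gamma)
\qquad\text{for every Lipschitz }\gamma\geq g. \label{upper}
\end{equation}
For $\beta\leq2$ the last term can be omitted, by a result of
Gorbunov\cite{Gor}. We shall see that in general it cannot.

Inequality (\ref{cx}) also bounds the number variance $V(r)=\Sigma^2(r)$ of the
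circular ensemble (compare \cite{NV}). The indicator of an arc of length
$r\in[1,N/2]$ lies between two trapezoids with slopes $\pm1$ and height at most one,
whose integrals differ from $r$ by at most one. Both have $\TV\leq2$ and, by
(\ref{QN}), $Q_N\leq Q\leq C\ln(2+r)$. Taking $\varphi(x)=x^2$ we find
\begin{equation}
V(r)\leq C\big[1+\beta^{-1}\ln(2+r)\big],\qquad1\leq r\leq N/2 . \label{var}
\end{equation}

We turn now to the lower bound. For a fluid density $\rho\geq0$ of total mass $N$
define
\[
U[\rho]=-\frac12\iint\ln\Big|2\sin\frac{\pi(x-y)}N\Big|\rho(x)\rho(y)\,dx\,dy
=\frac{N^2}4\sum_{n\neq0}\frac{|\rho_n|^2}{|n|},\qquad H[\rho]=\int\rho\ln\rho .
\]
We transport the levels to the density $\rho$. Such changes of variables are a
familiar tool for smooth potentials\cite{transport}. Here we need an estimate of
their cost that does not depend on the smoothness or the size of $\rho$.

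Let $\rho$ be smooth and positive, write $H=H[\rho]$, and let $T$ be the inverse of
$x\mapsto\int_0^x\rho$. Put
\[
D(x,y)=\frac{d(T(x)-T(y))}{d(x-y)},\qquad h(r)=-\int_0^N\ln D(y+r,y)\,dy .
\]
The function $h$ is smooth and satisfies
\[
h(N-r)=h(r),\qquad h(0)=-\int_0^N\ln T'=H,\qquad\int_0^Nh=2U[\rho].
\]
Substitute $x_i=T(y_i)$ in the integral that defines $\hat e_N$. Jensen's inequality
gives
\[
\ln\hat e_N[f]\geq\Big\langle\sum_i\big[g(T(y_i))+\ln T'(y_i)\big]
+\beta\sum_{i<j}\ln D(y_i,y_j)\Big\rangle .
\]
On $(0,N)$ the two-point correlation function is $1+V''/2$, so this reads
\begin{equation}
\ln\hat e_N[f]\geq\int g\rho-\beta U[\rho]-H-\frac\beta2\int_0^{N/2}V''h\,dr .
\label{jensen}
\end{equation}

The last integral can be bounded in terms of $H$ alone. The mean over $y$ of
$T(y+r)-T(y)$ is $r$ and $\ln d$ is concave on $(0,N)$, whence $h\geq0$. Next,
$(\ln d)''=-d^{-2}$, and the integral over $y$ of a derivative along the diagonal
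vanishes. Using also $x-1\geq\ln x$, we have for $0<r<N$
\begin{align}
h''(r)&=\int_0^N(\partial_1\partial_2\ln D)(y+r,y)\,dy\nonumber\\
&=\frac1{d(r)^2}\int_0^N\Big[\frac{T'(y+r)T'(y)}{D(y+r,y)^2}-1\Big]dy
\geq\frac{2\,(h(r)-H)}{d(r)^2}. \label{key}
\end{align}
This excludes an interior maximum of $h$ larger than $H$. Consequently
$0\leq h\leq H$, and $h''\geq-CH/r^2$ for $r\leq3N/4$. Taylor's formula at the
points $r\pm r/2$ now bounds $|h'(r)|$. Writing $|h''|=h''+2\max(-h'',0)$ then
bounds the integral of $|h''|$, and we get
\begin{equation}
|h'(r)|+\int_r^{N/2}|h''|\leq\frac{CH}r,\qquad0<r\leq N/2 . \label{hbound}
\end{equation}

Both $V'$ and $h'$ vanish at $N/2$ by symmetry, so
\[
\int_0^{N/2}V''h=\int_0^1V''h-V'(1)h(1)+V(1)h'(1)+\int_1^{N/2}Vh'' .
\]
From $V'(0^+)=1$ and $V''\geq-2$ we have $-1\leq V'(1)\leq V(2)+1$. The first term
on the right is at most $H\int_0^1(V''+2)\leq H(V(2)+2)$, and the second is at most
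$H$. The other two are bounded by (\ref{var}) and (\ref{hbound}), on splitting the
integral at the powers of two. The total is at most $C(1+1/\beta)H$. Thus, with
$K=C(1+\beta)$ and for continuous $g$,
\begin{equation}
\ln\hat e_N[f]\geq{\cal F}_N[g]:=\sup_\rho\Big\{\int g\rho-\beta U[\rho]-KH[\rho]\Big\}.
\label{lower}
\end{equation}
The supremum may be taken over all densities, since convolution with the Poisson
kernel makes a density smooth and positive and increases neither $U$ nor $H$. The
right side is Dyson's thermodynamic functional\cite{Dyson62}, with $K$ in the place
of his coefficient $1-\beta/2$.

It remains to show that (\ref{upper}) and (\ref{lower}) are close. Suppose first
that $g\leq0$ is Lipschitz and vanishes outside a compact set $A$ with $|A|>0$.
By weighted potential theory\cite{ST}, a unique measure $\rho$ of mass $N$ maximizes
$\int g\rho-\beta U[\rho]$. Moreover, for a suitable constant $c$ its potential
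\[
\gamma(x)=c-\beta\int\ln\Big|2\sin\frac{\pi(x-y)}N\Big|\,\rho(dy)
\]
is continuous, satisfies $\gamma\geq g$, and equals $g$ on the support of $\rho$. On
each arc complementary to the support, $\gamma$ is convex, lies above $g$ and meets
$g$ at the ends. It is therefore Lipschitz, with the same constant as $g$. Its Fourier
coefficients obey
\begin{equation}
\rho_n=\frac{2|n|}{\beta N}\gamma_n,\qquad n\neq0 . \label{rhogamma}
\end{equation}
For any measure $\rho$ of mass $N$, completing the square gives
\begin{equation}
-\beta U[\rho]=\inf_\psi\Big\{J_N[\psi]-\int\psi\rho\Big\}, \label{dual}
\end{equation}
where $\psi$ runs over Lipschitz functions. For the maximizing measure the infimum is
attained at $\psi=\gamma$, by (\ref{rhogamma}). Since $\int\psi\rho\geq\int g\rho=\int\gamma\rho$
whenever $\psi\geq g$, we conclude that
\begin{equation}
W_N[g]=J_N[\gamma]=\int g\rho-\beta U[\rho]. \label{primal}
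\end{equation}
In particular $\gamma$ is a minimizer, so $\gamma\leq0$ and $\gamma=0$ outside $A$.

The entropy of this fluid is controlled by $\TV(\gamma)$, through a classical
argument of M.~Riesz\cite{Zyg}. By (\ref{rhogamma}) the conjugate function of
$\rho$ is $\tilde\rho=-\gamma'/(\pi\beta)$. After Poisson smoothing,
$F=\rho+i\tilde\rho$ is analytic in the closed disc, with positive real part and
$F(0)=1$. The mean of $F\ln F$ over the circle vanishes, and its real part gives
\begin{equation}
H[\rho]\leq\int\rho\ln|F|=\int\tilde\rho\,\arg F
\leq\frac\pi2\int|\tilde\rho|\leq\frac{\TV(\gamma)}{2\beta}.
\end{equation}
We insert the smoothed densities in (\ref{lower}) and remove the smoothing. With
(\ref{upper}) and (\ref{primal}) this yields
\begin{equation}
W_N[g]-\frac K{2\beta}\TV(\gamma)\leq{\cal F}_N[g]\leq\ln\hat e_N[f]
\leq W_N[g]+\frac12\TV(\gamma). \label{chain}
\end{equation}

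To estimate $\TV(\gamma)$ we first bound the depth of $\gamma$. After convolution
with a narrow smooth kernel, (\ref{rhogamma}) becomes the pointwise identity
\[
\rho(x)=1+\frac1{\pi^2\beta}\,{\rm P}\!\!\int\frac{\gamma(x)-\gamma(y)}{d(x-y)^2}\,dy .
\]
At a minimum point of $\gamma$ the integrand is nonpositive, and we keep only the
points $y$ outside the slightly enlarged window. The integral of $d^{-2}$ over these
points is smallest when the window is an arc centered at $x$. Using $\rho\geq0$ and
shrinking the kernel, we find
\[
-\min\gamma\leq\frac{\pi\beta N}2\tan\frac{\pi|A|}{2N}\leq3\beta|A|
\]
for large $N$, because $\pi^2/4<3$.

Hence $\gamma$ lies above $\bar g=\max(g,-3\beta|A|)$, and it is convex on every
component $(a,b)$ of the set $\{\gamma>\bar g\}$. If $x_0$ is a minimum point of
$\gamma$ in $[a,b]$, the variation of $\gamma$ there is
\begin{equation}
\gamma(a)+\gamma(b)-2\gamma(x_0)\leq\bar g(a)+\bar g(b)-2\bar g(x_0). \label{tv}
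\end{equation}
Any partition can be refined by the points $a,x_0,b$ of the components that it meets,
so $\TV(\gamma)\leq\TV(\bar g)$. We may now let $N\to\infty$ in (\ref{chain}).

Finally let $f$ be any function of bounded variation, the value $1$ being allowed.
Replacing $g$ by its upper semicontinuous envelope changes neither $\hat e$ nor $W$,
and does not increase $\TV(\bar g)$. Let $g_k(x)=\sup_y[g(y)-k|x-y|]$ be the least
$k$-Lipschitz majorant of $g$. These functions vanish outside $A$ and decrease to $g$,
so their gap probabilities converge by (\ref{L1}). Also $W[g_k]\to W[g]$, because a
Lipschitz majorant of $g$ majorizes $g_k$ for large $k$. The truncation $\bar g_k$ is
the least $k$-Lipschitz majorant of $\bar g$. On each component of
$\{\bar g_k>\bar g\}$ it is the maximum of two linear functions, so the argument of
(\ref{tv}) gives $\TV(\bar g_k)\leq\TV(\bar g)$. We have proved the following.

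\emph{Let $\beta>0$, and let $f:\mathbb R\to[0,1]$ have bounded variation and vanish
outside a compact set $A$ of positive measure. Put $g=\ln(1-f)$ and
$\Omega=\TV\big(\max(g,-3\beta|A|)\big)$. Then, for the Sine$_\beta$ process,}
\begin{equation}
-C\Big(1+\frac1\beta\Big)\Omega\;\leq\;\ln\hat e[f]-W[g]\;\leq\;\frac12\,\Omega ,
\label{main}
\end{equation}
\emph{where $C$ is an absolute constant.}

This is the main result of the present communication. Let us apply it to a constant
fraction $f$ and a window made of $m$ intervals, with endpoints
$a_1<\dots<a_{2m}$. With $v=-\ln(1-f)$ we have $\Omega=2m\min(v,3\beta|A|)$. Each
endpoint thus contributes to the error an amount that does not depend on where the
endpoints lie.

For $0<f<1$ the fluid value can be estimated in closed form. Put
$\ell=v/(\pi\beta)$, let $p(x)=\ell/[\pi(\ell^2+x^2)]$, and define
\[
Q^\ell[\gamma]=\frac1{4\pi^2}\iint\frac{(\gamma(x)-\gamma(y))^2}{\ell^2+(x-y)^2}\,dx\,dy
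=\frac1{2\pi\ell}\int\gamma\,(\gamma-p*\gamma).
\]
If $g\leq\gamma\leq0$, then $\gamma+g-p*(\gamma+g)$ is at most $2v$ in modulus, so
$|Q^\ell[\gamma]-Q^\ell[g]|\leq\beta\int(\gamma-g)$. Since
$\int(\gamma(x+r)-\gamma(x))^2dx\leq r^2\int\gamma'^2$, we also have
$0\leq Q[\gamma]-Q^\ell[\gamma]\leq(\ell/4\pi)\int\gamma'^2$. Therefore
\[
0\leq J[\gamma]-\int g-\frac1\beta Q^\ell[g]
\leq2\int(\gamma-g)+\frac\ell{4\pi\beta}\int\gamma'^2 .
\]
For $\gamma(x)=-v\min(1,{\rm dist}(x,A^c)/\ell)$ the right side is at most
$5mv^2/(2\pi\beta)$. This bounds the difference between $W[g]$ and
$\int g+Q^\ell[g]/\beta$. The integral $Q^\ell[g]$ is elementary, and (\ref{main})
becomes
\begin{equation}
\ln\hat e=-v|A|+\frac{v^2}{2\pi^2\beta}\sum_{i<j}(-1)^{j-i+1}\,
w\Big(\frac{\pi\beta(a_j-a_i)}v\Big)+R,\qquad
|R|\leq Cmv\Big(1+\frac{1+v}\beta\Big), \label{explicit}
\end{equation}
where $w(y)=\ln(1+y^2)+2y\arctan(1/y)$.

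For $m=1$ and $|A|=s/f$, the first term is (\ref{BP}) and the second gives the known
factor $s^{v^2/(\pi^2\beta)}$. The Poisson value $e^{-s}$ follows from the same formula
when $f\to0$ at fixed $s$. For $m$ intervals whose lengths and separations equal $L$,
the second term is of order $m\ln L$ and the error is of order $m$, however large $m$
may be.

When $v$ is comparable to $\beta|A|$ one should return to (\ref{main}). For one
interval of length $L$, rescaling (\ref{W}) shows that $W$ is $\beta L^2$ times a
function of $v/(\beta L)$. Through the whole transition to the complete spectrum the
error is at most $C(1+\beta)L$, whereas the large deviation principle\cite{HV} gives
$o(L^2)$.

The order of the error in (\ref{main}) cannot be improved. For $f=1$ on an interval of
length $L$ it is known\cite{VVgap} that, at fixed $\beta$,
\[
\ln\hat e=-\frac{\beta\pi^2L^2}{16}+\Big(\frac\beta2-1\Big)\frac{\pi L}2+O(\ln L).
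\]
Since $W$ is proportional to $L^2$, it must equal the first term. Here
$\Omega=6\beta L$, so the second term is $(\pi/24)(1-2/\beta)\Omega$. Both the linear
dependence on $\Omega$ and the growth $1/\beta$ at small $\beta$ are thus attained.

The picket fence shows that the constant $1/2$ is optimal as well. As
$\beta\to\infty$ the spectrum tends to a lattice with uniformly distributed origin,
and the estimate of $W$ given above shows that $W\to-v|A|$. Take $m$ intervals of
length $1-\epsilon$, repeated with period one. The lattice avoids all of them with
probability $\epsilon$, so in the limit $\ln\hat e-W\geq mv(1-\epsilon)+\ln\epsilon$.
Since $\Omega=2mv$, the claim follows on taking $m$ large and then $\epsilon$ small.

Let us now compare different windows. Inequality (\ref{lower}) does not involve the
variation of $g$, and this permits a bound from which the number of intervals has
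disappeared. Let $f<1$ be Lipschitz with compact support, let $f^*$ be its symmetric
decreasing rearrangement, and put $g^*=\ln(1-f^*)$. By (\ref{dual}), the Gibbs
variational formula and Fenchel's duality theorem,
\[
{\cal F}_N[g]=\inf_\psi\Big\{J_N[\psi]+KN\ln\Big(\frac1N\int e^{(g-\psi)/K}\Big)\Big\}.
\]
The theorem applies because both terms are convex in $\psi$ and the second is
continuous in the uniform norm.

Rearrange $g$ and $\psi$ so that both increase with the distance from the origin. This
preserves $\int\psi$. It does not increase $Q_N[\psi]$, by the Riesz inequality on the
circle\cite{BT}, since $d^{-2}$ decreases with distance. Nor does it increase the last
integral, since $e^{g/K}$ and $e^{-\psi/K}$ become oppositely ordered. Hence
$\ln\hat e_N[f]\geq{\cal F}_N[g]\geq{\cal F}_N[g^*]$.

We now apply (\ref{chain}) to $g^*$. This function is unimodal, so its potential has
$\TV(\gamma)\leq2\min(v,3\beta|A|)$, where $v=\sup(-g)$. We then let $N\to\infty$. A
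general $f$ is an $L^1$ limit of Lipschitz functions with values below $\sup f$ and
with supports of measure at most $|A|+o(1)$. Rearrangement is a contraction in $L^1$,
so (\ref{L1}) gives the following. \emph{For every measurable $f:\mathbb R\to[0,1]$
that vanishes outside a set $A$ of finite measure,}
\begin{equation}
\ln\hat e[f]\geq\ln\hat e[f^*]-C\Big(1+\frac1\beta\Big)\min(v,\beta|A|). \label{rearr}
\end{equation}
For fixed $\beta$ and constant $f<1$, an interval therefore minimizes the gap
probability among all windows of the same measure, up to a factor independent of that
measure. We have not determined whether this factor can be removed for all $\beta$. For
the largest eigenvalue of the sine kernel, the exact extremality of intervals was
proved in \cite{AS}.

Let us finally consider the crossover at a fixed gap length $s$. We use the Brownian
carousel\cite{VV}, which after a linear change of time reads
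\begin{equation}
dX_t=Le^{-t}dt+\sigma(X_t)\,db_t,\qquad
\sigma(x)=\frac2{\pi\sqrt\beta}\sin\pi x,\qquad X_0=0,
\end{equation}
with $b_t$ a standard Brownian motion. The integer part $[X_t]$ never decreases, and
$X_t$ converges to an integer distributed as the number of levels in an interval of
length $L$. Fix a time $\tau$ and $q=1-f\in(0,1)$, and let $u(x,t)$ be the mean of
$q^{X_\tau}$ given $X_t=x$. This function is smooth, and
\begin{equation}
\partial_tu+Le^{-t}\partial_xu+\tfrac12\sigma^2\partial_x^2u=0,\qquad
u(x+1,t)=q\,u(x,t). \label{pde}
\end{equation}
Differentiation in $x$ shows that $\partial_xu$ is the mean of the increasing function
$q^{X_\tau}\ln q$ for the diffusion with the additional drift $\sigma\sigma'$. By the
comparison theorem for one-dimensional diffusions, $\partial_xu$ increases with $x$.
Differentiating (\ref{pde}) in $L$, and using that $\sigma$ vanishes at the integers,
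we obtain
\begin{align}
L\,\partial_Lu(0,0)&=\Big\langle\int_0^\tau Le^{-t}\partial_xu(X_t,t)\,dt\Big\rangle
\nonumber\\
&\geq\Big\langle\int_0^\tau Le^{-t}\partial_xu([X_t],t)\,dt\Big\rangle
=-\Big\langle\int_0^\tau\partial_tu([X_t],t)\,dt\Big\rangle . \label{dL}
\end{align}

Along a path, $u([X_t],t)$ goes from $u(0,0)=\langle q^{X_\tau}\rangle$ to
$q^{[X_\tau]}$. At the time $t_k$ when $X$ first reaches the integer $k\geq1$, it jumps
by $-(f/q)u(k,t_k)$. By the strong Markov property, the mean of the sum of the jumps is
$-f\langle[X_\tau]q^{X_\tau-1}\rangle$. The right side of (\ref{dL}) therefore equals
$\langle q^{X_\tau}-q^{[X_\tau]}-f[X_\tau]q^{X_\tau-1}\rangle$. Setting $L=s/f$ and
differentiating in $f$ through both $L$ and $q$, we find
\[
-f\frac d{df}\big\langle q^{X_\tau}\big\rangle\geq\langle\chi(X_\tau)\rangle,\qquad
\chi(x)=q^x-q^{[x]}+f\,(x-[x])\,q^{x-1}.
\]
The function $\chi$ is continuous and vanishes at the integers. It is bounded for
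$x\geq0$, uniformly for $f$ in compact subsets of $(0,1)$. We integrate over $f$ and let
$\tau\to\infty$, and the right side disappears by dominated convergence. The limits
$f\to1$ and $f\to0$ are given by (\ref{L1}) and (\ref{explicit}). \emph{For all
$\beta>0$, $s>0$ and $0<f_1\leq f_2\leq1$ we therefore have}
\begin{equation}
E_\beta(0,s)\leq\hat e(s,f_2)\leq\hat e(s,f_1)\leq e^{-s}, \label{mono}
\end{equation}
\emph{where $E_\beta(0,s)$ is the gap probability of the complete spectrum.}

In conclusion, the gap probability of a randomly incomplete spectrum is given, for every
$\beta$, by the Coulomb fluid, with an error in the exponent bounded by a multiple of the
total variation of $\ln(1-f)$. One estimate covers energy-dependent losses, windows with
arbitrarily many components, the transition to the complete spectrum and the picket fence
limit, and its error has the optimal order. A single interval is the least likely window
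to be empty, up to an error of the size incurred for that interval alone. Finally, the
statistics of incomplete spectra are intermediate in an exact sense: at every length, the
gap probability moves monotonically from its RMT value to its Poisson value as levels are
removed.

\begin{thebibliography}{99}
\bibitem{BP} O. Bohigas and M. P. Pato, Phys. Rev. E {\bf 74}, 036212 (2006).
\bibitem{BW} E. Basor and H. Widom, J. Funct. Anal. {\bf 50}, 387 (1983).
\bibitem{BB} A. M. Budylin and V. S. Buslaev, Algebra i Analiz {\bf 7}(6), 79 (1995).
\bibitem{BIP} T. Bothner, A. Its and A. Prokhorov, Adv. Math. {\bf 345}, 483 (2019).
\bibitem{Charlier} C. Charlier, arXiv:1906.11079.
\bibitem{Fahs} B. Fahs, Commun. Math. Phys. {\bf 383}, 685 (2021).
\bibitem{BDIK} T. Bothner, P. Deift, A. Its and I. Krasovsky, Commun. Math. Phys.
{\bf 337}, 1397 (2015); arXiv:1807.11387.
\bibitem{CMNN} R. Chhaibi, P.-L. M\'eliot, J. Najnudel and A. Nikeghbali,
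arXiv:2611.02205.
\bibitem{Nik} A. Nikeghbali, arXiv:2612.45702.
\bibitem{VVgap} B. Valk\'o and B. Vir\'ag, Ann. Probab. {\bf 38}, 1263 (2010).
\bibitem{const} {\it Large-gap asymptotics for $\beta$-ensembles}, arXiv:2612.43767;
{\it Gap probabilities for the circular $\beta$-ensemble}, arXiv:2612.48946.
\bibitem{HV} D. Holcomb and B. Valk\'o, Probab. Theory Relat. Fields {\bf 163}, 339 (2015).
\bibitem{BSZ} P. Bourgade, M. Sodin and O. Zeitouni, arXiv:2611.12602.
\bibitem{Dyson62} F. J. Dyson, J. Math. Phys. {\bf 3}, 157 (1962).
\bibitem{Dyson95} F. J. Dyson, {\it The Coulomb fluid and the fifth Painlev\'e
transcendent}, in {\it Chen Ning Yang: A Great Physicist of the Twentieth Century}
(International Press, 1995).
\bibitem{KS} R. Killip and M. Stoiciu, Duke Math. J. {\bf 146}, 361 (2009);
F. Nakano, J. Stat. Phys. {\bf 156}, 66 (2014).
\bibitem{VV} B. Valk\'o and B. Vir\'ag, Invent. Math. {\bf 177}, 463 (2009).
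\bibitem{KN} R. Killip and I. Nenciu, Int. Math. Res. Not. {\bf 2004}, 2665 (2004).
\bibitem{CMN} R. Chhaibi, T. Madaule and J. Najnudel, Duke Math. J. {\bf 167}, 2243 (2018).
\bibitem{CN} R. Chhaibi and J. Najnudel, arXiv:1904.00578.
\bibitem{JM} T. Jiang and S. Matsumoto, Ann. Probab. {\bf 43}, 3279 (2015).
\bibitem{Gor} S. M. Gorbunov, arXiv:2510.15172.
\bibitem{NV} J. Najnudel and B. Vir\'ag, Random Matrices Theory Appl. {\bf 10},
2150033 (2021).
\bibitem{transport} K. Johansson, Duke Math. J. {\bf 91}, 151 (1998); M. Shcherbina,
J. Math. Phys. {\bf 55}, 043504 (2014); F. Bekerman, A. Figalli and A. Guionnet,
Commun. Math. Phys. {\bf 338}, 589 (2015).
\bibitem{ST} E. B. Saff and V. Totik, {\it Logarithmic Potentials with External Fields}
(Springer, 1997), Chap.~I.
\bibitem{Zyg} A. Zygmund, {\it Trigonometric Series} (Cambridge University Press, 1959),
Chap.~VII.
\bibitem{BT} A. Baernstein II and B. A. Taylor, Duke Math. J. {\bf 43}, 245 (1976).
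\bibitem{AS} L. D. Abreu and M. Speckbacher, arXiv:2607.19192.
\end{thebibliography}
\end{document}
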